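\documentclass{amsart}
\usepackage{amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Pw}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}_2}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Involution identities of power groups]{Involution identities of power groups:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subsets of a group $G$ form an involution semigroup $(\Pw(G),\cdot,{}^{-1})$ under element-wise multiplication and inversion. Gusev and Volkov proved that it has no finite identity basis if $G$ is finite, solvable and non-Dedekind. We settle the question for all finite groups: a finite basis exists if and only if $G$ is abelian or is the quaternion group of order~8. The same criterion holds for the semigroup $(\Pw(G),\cdot)$. We also prove that a finite involution semigroup is nonfinitely based whenever its variety contains the 6-element Brandt monoid with its inversion. This completes the solution of the finite basis problem for finite inverse semigroups.
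\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Our terminology concerning identities and varieties follows \cite{BS}. An algebra is \emph{finitely based} if all its identities follow from finitely many of them, and \emph{nonfinitely based} otherwise. An \emph{involution semigroup} is a semigroup with a unary operation ${}^*$ such that $(xy)^*=y^*x^*$ and $(x^*)^*=x$.

The set $\Pw(G)$ of all subsets of a group $G$ carries three natural operations: union and
\[
A\cdot B:=\{ab\mid a\in A,\ b\in B\},\qquad A^{-1}:=\{a^{-1}\mid a\in A\}.
\]
Gusev and Volkov \cite[Theorems 1.1 and 1.3]{GV} proved two results about a finite \emph{solvable} group $G$. The semiring $(\Pw(G),\cup,\cdot)$ is nonfinitely based if $G$ is non-abelian. The involution semigroup $(\Pw(G),\cdot,{}^{-1})$ is nonfinitely based if $G$ is not a \emph{Dedekind} group, that is, if $G$ has a non-normal subgroup.

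The semiring result has since reached its final form. Gao, Ren, Shao and Yue \cite{GRSY} (for non-empty subsets) and Shao and Gao \cite{SG} (for all subsets) showed that the power semiring of a finite group $G$ is finitely based exactly when $|G|\le2$; see \cite{RYZ,WYW,YS} for further advances on semirings. The involution result was extended to powers of inverse semigroups by Dolinka, Gusev and Volkov \cite[Theorem 1.2]{DGV}, but for groups their theorem retains both restrictions. To our knowledge, the non-solvable groups and the non-abelian Dedekind groups have remained untreated. The case of the 8-element quaternion group $Q$ is singled out as open in \cite[Section 5]{GV}. Our main result covers all finite groups.

\begin{theorem}
\label{thm:main}
For a finite group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] the involution semigroup $(\Pw(G),\cdot,{}^{-1})$ is finitely based;
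\item[(ii)] the semigroup $(\Pw(G),\cdot)$ is finitely based;
\item[(iii)] $G$ is abelian or isomorphic to $Q$.
\end{itemize}
\end{theorem}

Thus $Q$ is a solitary exception; for instance, $Q\times\mathbb{Z}_2$ already behaves differently. An explicit basis for $\Pw(Q)$ is given in Proposition~\ref{prop:basis}. As for (ii), only the case of non-abelian Dedekind groups is new: the abelian case follows from a theorem of Perkins \cite{Perkins}, and the non-Dedekind case from a theorem of M.~Sapir \cite{Sapir}.

Non-Dedekind groups are handled by a general theorem about the 6-element Brandt monoid $B_2^1$, which is an inverse semigroup and hence an involution semigroup.

\begin{theorem}
\label{thm:brandt}
Every finite involution semigroup whose variety contains $(B_2^1,\cdot,{}^{-1})$ is nonfinitely based.
\end{theorem}

Kleiman \cite{Kl79} proved that $(B_2^1,\cdot,{}^{-1})$ itself is nonfinitely based. Ka\v{d}ourek \cite{Kad03} obtained the conclusion of Theorem~\ref{thm:brandt} for inverse semigroups with solvable subgroups, and Gusev and Volkov \cite[Proposition 3.9 and Theorem 5.1]{GV} obtained it for block-groups with solvable subgroups. Removing solvability from Ka\v{d}ourek's theorem gives a full classification.

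\begin{corollary}
\label{cor:inverse}
A finite inverse semigroup $(S,\cdot,{}^{-1})$ is finitely based if and only if its variety does not contain $(B_2^1,\cdot,{}^{-1})$.
\end{corollary}

The proofs in \cite{Kad03,GV} exhibit identities built from iterated commutator-like words, and this is where solvability is needed. We keep Ka\v{d}ourek's device of an inverse semigroup acting on a labelled path, but we count instead of exhibiting identities. In the variety of a finite semigroup, chains of idempotents are at most exponentially long in the number of generators. We show that the $n$-variable identities of $B_2^1$ allow chains of factorial length.

Sect.~\ref{sec:prelim} contains notation and two preparatory lemmas. The long chains are constructed in Sect.~\ref{sec:chains}, and Theorem~\ref{thm:brandt} is deduced in Sect.~\ref{sec:brandt}. Sect.~\ref{sec:Q} treats the group $Q$ and Sect.~\ref{sec:QC} the other non-abelian Dedekind groups. The proof of Theorem~\ref{thm:main} is assembled in Sect.~\ref{sec:proof}.

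\section{Preliminaries}
\label{sec:prelim}

A \emph{word} is a finite sequence of symbols $x$ and $x^*$, where $x$ ranges over variables. It is \emph{plain} if it has no stars. An \emph{occurrence} of $x$ is a position occupied by $x$ or by $x^*$. Modulo the laws of involution semigroups, every term equals a non-empty word. In groups, in inverse semigroups and in $\Pw(G)$, the star is read as ${}^{-1}$.

We use the standard description of deductions. Let $\Sigma$ be a set of identities between words, closed under swapping the sides and under applying ${}^*$ to both sides. Then $\mathbf u=\mathbf v$ follows from $\Sigma$ within involution semigroups if and only if $\mathbf u$ can be turned into $\mathbf v$ by finitely many steps
\begin{equation}
\label{eq:step}
\mathbf a\,\theta(\mathbf s)\,\mathbf b\ \longrightarrow\ \mathbf a\,\theta(\mathbf t)\,\mathbf b .
\end{equation}
Here $\mathbf s=\mathbf t$ belongs to $\Sigma$, the words $\mathbf a,\mathbf b$ may be empty, and $\theta$ substitutes non-empty words for variables, with $\theta(x^*)=\theta(x)^*$.

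Partial injections act on the right, and the \emph{rank} of a partial injection is the size of its domain. We realize $B_2^1$ as the following six partial injections of $\{0,1\}$: the empty map, the identity map, and the four maps $\{(s,t)\}$ of rank~1.

Idempotents of a semigroup are partially ordered by $e\le f\iff ef=fe=e$.

\begin{lemma}
\label{lem:chain}
Let $S$ be a finite semigroup and $T$ a $d$-generated semigroup satisfying all identities of $S$. Then every chain of idempotents in $T$ has at most $|S|^{d+1}$ elements.
\end{lemma}

\begin{proof}
The free $d$-generated semigroup $F$ of the variety of $S$ embeds into the direct product of $|S|^d$ copies of $S$, and it maps onto $T$. Let $e_1>\dots>e_N$ be idempotents of $T$ and let $g_r\in F$ be a preimage of $e_r$. Let $f_1$ be the idempotent power of $g_1$, and let $f_{r+1}$ be the idempotent power of $f_rg_{r+1}f_r$. Then $f_r$ is a preimage of $e_r$, and $f_1>\dots>f_N$. Each step of this chain strictly decreases some coordinate, and each coordinate can decrease at most $|S|-1$ times. Hence $N-1\le|S|^d(|S|-1)$.
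\end{proof}

The next lemma is taken from the proofs of Theorems 1.1 and 1.3 in \cite{GV}. We recall the construction, which does not use solvability.

\begin{lemma}
\label{lem:divisor}
If a finite group $G$ is not Dedekind, then $(B_2^1,\cap,\cdot,{}^{-1})$ is a homomorphic image of a subalgebra of $(\Pw(G),\cup,\cdot,{}^{-1})$.
\end{lemma}

\begin{proof}
Take a subgroup $H$ and $g\in G$ with $g^{-1}Hg\ne H$, and put $H_{st}:=g^{-s}Hg^t$ for $s,t\in\{0,1\}$. Call a subset \emph{large} if it has more than $|H|$ elements. The sets $Hg^{\pm1}H$ are large, so $H_{st}H_{t'u}$ equals $H_{su}$ if $t=t'$ and is large otherwise. In particular, the four sets $H_{st}$ are distinct. Together with $\{1\}$ and all large subsets they form a subalgebra. The required homomorphism sends $H_{st}$ to $\{(s,t)\}$, the set $\{1\}$ to the identity map, and every large subset to the empty map.
\end{proof}

We write $Q=\{\pm1,\pm i,\pm j,\pm k\}$ with $ij=k$. Any two elements of $Q$ commute or anticommute, every conjugate of $a\in Q$ equals $a$ or $a^{-1}$, and every non-trivial subgroup of $Q$ contains $-1$. Every finite non-abelian Dedekind group has the form $Q\times C$ with $C$ abelian \cite[Theorem 12.5.4]{Hall}.

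\section{Inverse semigroups with long chains of idempotents}
\label{sec:chains}

We consider finite directed graphs whose edges are labelled by letters so that equally labelled edges never share a source or a target. A letter $a$ is identified with the partial injection that sends the source of each $a$-edge to its target.

\begin{lemma}
\label{lem:forest}
Let a graph with vertex set $V$ be a disjoint union of directed paths, possibly of length $0$, such that no label repeats within a path. Let $U$ be the inverse semigroup generated by the letters and all partial injections of $V$ of rank at most $1$. Then $U$ satisfies all identities of $(B_2^1,\cdot,{}^{-1})$.
\end{lemma}

\begin{proof}
Let $\Omega$ consist of the generators of $U$ and their inverses. For a colouring $f\colon V\to\{0,1\}$ and $s\in\Omega$, put
\[
s^f:=\{(f(p),f(ps))\mid p\in\dom s\}.
\]
Call $f$ \emph{admissible} if $s^f\in B_2^1$ for all $s\in\Omega$. It suffices to check this for letters. The following colourings are admissible:
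\begin{itemize}
\item the characteristic function of one of the paths;
\item for a letter $a$, a colouring $f_a$ in which every $a$-edge leads from colour 0 to colour 1, and every other edge joins vertices of equal colour;
\item for letters $a\ne b$, a colouring $f_{a,b}$ in which every $a$-edge leads from 0 to 1, every $b$-edge leads from 1 to 0, and every other edge joins vertices of equal colour.
\end{itemize}
The colourings $f_a$ and $f_{a,b}$ exist because each path has at most one $a$-edge and at most one $b$-edge.

Any two distinct vertices receive different colours under some admissible colouring. Indeed, use a characteristic function if they lie on different paths, and use $f_a$ if an $a$-edge lies between them. We claim further that
\begin{equation}
\label{eq:sep}
\text{if $s\in\Omega$ and $p\notin\dom s$, then $f(p)\notin f(\dom s)$ for some admissible $f$.}
\end{equation}
For $s$ of rank at most 1, this has just been shown. Let $s$ be a letter $a$. If the path through $p$ has no $a$-edge, take its characteristic function. If $p$ comes after the source of the $a$-edge of this path, take $f_a$. If $p$ comes before that source, take $f_{a,b}$, where $b$ labels the edge leaving $p$. In the last two cases, $p$ has colour 1 while all of $\dom a$ has colour 0. The case $s=a^{-1}$ follows by reversing all edges, which does not affect admissibility.

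Now take an identity of $(B_2^1,\cdot,{}^{-1})$ and substitute products of elements of $\Omega$ for its variables. The two sides become products $s_1\cdots s_N$ and $t_1\cdots t_M$ of elements of $\Omega$. Since $(s^{-1})^f=(s^f)^{-1}$, we have $s_1^f\cdots s_N^f=t_1^f\cdots t_M^f$ for every admissible $f$.

Suppose that $ps_1\cdots s_N=p'$. Then $t_1^f\cdots t_M^f$ sends $f(p)$ to $f(p')$ for every admissible $f$. If $r<M$ and $p_r:=pt_1\cdots t_r$ is defined, then $t_1^f\cdots t_r^f$ sends $f(p)$ to $f(p_r)$. Hence $f(p_r)\in\dom t_{r+1}^f=f(\dom t_{r+1})$ for every admissible $f$, and $p_{r+1}$ is defined by \eqref{eq:sep}. By induction, $p_M$ is defined. It has the same colour as $p'$ under every admissible colouring, so $p_M=p'$. By symmetry, $s_1\cdots s_N=t_1\cdots t_M$.
\end{proof}

Fix $n,q\ge1$ and put $m:=2n+1$. Take $mq$ letters $a_{\ell,t}$, where $1\le\ell\le m$ and $1\le t\le q$. The letters with first index $\ell$ form the \emph{layer} $\ell$. List all permutations of $\{1,\dots,q\}$ as $\pi_1,\dots,\pi_{q!}$. For $1\le r\le q!$, define the \emph{blocks} $\mathbf b_{r,\ell}$ and the word $\mathbf w_r$ by
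\begin{align*}
\mathbf b_{r,\ell}&:=a_{\ell,1\pi_r}\,a_{\ell,2\pi_r}\cdots a_{\ell,q\pi_r},\\
\mathbf w_r&:=(\mathbf b_{1,1}\cdots\mathbf b_{1,m})(\mathbf b_{2,1}\cdots\mathbf b_{2,m})\cdots(\mathbf b_{r,1}\cdots\mathbf b_{r,m}).
\end{align*}
Cyclically repeated layers are familiar from M.~Sapir's words \cite{Sapir}, and concatenations of distinct permutations from long words avoiding a Zimin pattern; compare \cite{CFS}.

Let $\Gamma_r$ be the directed path whose labels spell $\mathbf w_r$. Let $T_r$ be the inverse semigroup generated by the letters acting on $\Gamma_r$.

\begin{lemma}
\label{lem:local}
Each $T_r$ satisfies all identities of $(B_2^1,\cdot,{}^{-1})$ in at most $n$ variables.
\end{lemma}

\begin{proof}
Adjacent blocks of $\mathbf w_r$ belong to different layers, and distinct blocks of one layer are distinct words. Therefore each block occurs in $\mathbf w_r$ as a factor only once.

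Let $\mathbf s$ be a product of letters and their inverses whose value in $T_r$ has rank at least 2. Then $\mathbf s$ labels two walks in $\Gamma_r$ with different starting points, and these walks are translates of each other. The edges they traverse give two different occurrences of one factor of $\mathbf w_r$. This factor contains no whole block, so it lies within two consecutive blocks. Thus $\mathbf s$ involves at most two layers.

Take any $n$ elements of $T_r$. As $m>2n$, there is a layer $\ell$ such that those of the elements that have rank at least 2 are products of letters outside this layer and their inverses. Delete all edges of layer $\ell$ from $\Gamma_r$. What remains is a disjoint union of paths, each spelling at most $m-1$ consecutive blocks, so no label repeats within a path. Our $n$ elements lie in the inverse semigroup $U$ of this graph, and Lemma~\ref{lem:forest} applies.
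\end{proof}

\begin{proposition}
\label{prop:witness}
For every finite semigroup $(S,\cdot)$ and every $n\ge1$, there is a finite inverse semigroup $T$ that satisfies all identities of $(B_2^1,\cdot,{}^{-1})$ in at most $n$ variables but violates some identity of $(S,\cdot)$.
\end{proposition}

\begin{proof}
Put $m:=2n+1$ and choose $q$ with $q!>|S|^{2mq+1}$. Let $T$ be the inverse subsemigroup of $T_1\times\dots\times T_{q!}$ generated by the $mq$ tuples $(a,\dots,a)$, where $a$ is a letter. By Lemma~\ref{lem:local}, it satisfies the required identities of $(B_2^1,\cdot,{}^{-1})$.

Let $e_r$ be the value of $\mathbf w_r\mathbf w_r^{-1}$ in $T$. Since $\mathbf w_r$ is a prefix of $\mathbf w_{r+1}$, we have $e_{r+1}\le e_r$. On $\Gamma_r$, the idempotent $e_r$ fixes the initial vertex, whereas $e_{r+1}$ acts as the empty map because $\mathbf w_{r+1}$ is longer than $\Gamma_r$. Hence $e_1>e_2>\dots>e_{q!}$. As a semigroup, $T$ is generated by $2mq$ elements. By Lemma~\ref{lem:chain}, it cannot satisfy all identities of $(S,\cdot)$.
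\end{proof}

\section{Proofs of Theorem~\ref{thm:brandt} and Corollary~\ref{cor:inverse}}
\label{sec:brandt}

\begin{proof}[Proof of Theorem~\ref{thm:brandt}]
Let $(S,\cdot,{}^*)$ be a finite involution semigroup whose identities hold in $(B_2^1,\cdot,{}^{-1})$. Suppose it has a basis whose identities involve at most $n$ variables each. The inverse semigroup $T$ of Proposition~\ref{prop:witness} satisfies this basis, hence all identities of $(S,\cdot,{}^*)$, and in particular all identities of $(S,\cdot)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inverse}]
The `only if' part is a special case of Theorem~\ref{thm:brandt}. The `if' part is known. An inverse semigroup variety that omits $B_2^1$ consists of strict inverse semigroups, and it is finitely based whenever the variety of its groups is; see \cite{Kl77} and \cite[Sections XII.4 and XII.5]{Petrich}. In the variety of a finite inverse semigroup, the groups form the variety generated by the direct product of its maximal subgroups. This group variety is finitely based by the Oates--Powell theorem \cite{OP}.
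\end{proof}

The next corollary removes solvability from \cite[Theorem 1.2]{DGV} and from the last remark of \cite{GV}.

\begin{corollary}
\label{cor:nonded}
If a finite inverse semigroup $S$ has a non-Dedekind subgroup, then the algebras $(\Pw(S),\cdot)$, $(\Pw(S),\cdot,{}^{-1})$ and $(\Pw(S),\cup,\cdot,{}^{-1})$ are nonfinitely based.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:divisor}, the identities of each of the three algebras hold in the corresponding reduct of $(B_2^1,\cap,\cdot,{}^{-1})$. A direct check shows that $x\cap y=(xy^{-1})^2x$ in $B_2^1$. Apply Proposition~\ref{prop:witness} to $(\Pw(S),\cdot)$ and define $x+y:=(xy^{-1})^2x$ on $T$. Then $(T,+,\cdot,{}^{-1})$ satisfies all identities of $(B_2^1,\cap,\cdot,{}^{-1})$ in at most $n$ variables. The argument for Theorem~\ref{thm:brandt} now applies in each of the three signatures.
\end{proof}

\section{Identities holding in $\Pw(Q)$}
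\label{sec:Q}

We first determine what an identity of $\Pw(Q)$ must preserve. Let $Y$ be a finite set containing all variables under consideration. For an occurrence $\alpha$ of a variable $x$ in a word, let $n_\alpha(y)$ be the number of occurrences of $y$ to the left of $\alpha$. Put $\varepsilon_\alpha:=1$ if $\alpha$ is starred and $\varepsilon_\alpha:=0$ otherwise. The \emph{code} of $\alpha$ is the affine function $\lambda_\alpha\colon\FF^Y\to\FF$ given by
\[
\lambda_\alpha(\chi):=\sum_{y\in Y}n_\alpha(y)\chi(y)+\varepsilon_\alpha(\chi(x)+1).
\]
For a given $x$, the code determines $\varepsilon_\alpha$, which is its constant term, and the parity of every $n_\alpha(y)$, including $n_\alpha(x)$.

Codes arise from the following substitutions. Given $\chi,\psi\in\FF^Y$, put $\varphi(v):=j^{\chi(v)}i^{\psi(v)}$ for $v\in Y$, the exponents being 0 or 1. Conjugation by $\varphi(v)$ multiplies $i$ by $(-1)^{\chi(v)}$ and $j$ by $(-1)^{\psi(v)}$. The \emph{$x$-test} substitutes $\{1,i\}\varphi(x)$ for $x$ and $\{\varphi(v)\}$ for every other variable $v$. The \emph{$(x,y)$-test} differs only in substituting $\{1,j\}\varphi(y)$ for a variable $y\ne x$.

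Moving all factors $\varphi(v)^{\pm1}$ to the right, we see that a word $\mathbf w$ takes the value $\Pi(\mathbf w)\varphi(\mathbf w)$. Here $\Pi(\mathbf w)$ is the product, in order of occurrence, of the sets
\[
\{1,(-1)^{\lambda_\alpha(\chi)}i\}\quad\text{and, in the $(x,y)$-test,}\quad\{1,(-1)^{\lambda_\beta(\psi)}j\},
\]
where $\alpha$ and $\beta$ run over the occurrences of $x$ and $y$, respectively. An identity $\mathbf u=\mathbf v$ of $\Pw(Q)$ holds in $Q$, so $\varphi(\mathbf u)=\varphi(\mathbf v)$. Therefore $\Pi(\mathbf u)=\Pi(\mathbf v)$ in every test. For $\sigma=\pm1$, we have
\begin{equation}
\label{eq:products}
\{1,\sigma i\}^2=\{1,-1,\sigma i\},\qquad \{1,i\}\{1,-i\}=\{1,i,-i\},
\end{equation}
and any product of three or more factors $\{1,i\}$ or $\{1,-i\}$ is the subgroup $\langle i\rangle$.

We classify the variables of a word as follows.
\begin{itemize}
\item A variable is \emph{heavy} if it has at least three occurrences, and \emph{light} if it has one or two.
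\item A light variable is \emph{floating} if it has two occurrences $\alpha,\beta$, exactly one of them is starred, and every variable has an even number of occurrences strictly between them. Equivalently, $\lambda_\alpha+\lambda_\beta$ is the constant~1. All other light variables are \emph{anchored}.
\item A floating variable \emph{encloses} a light variable $y$ if an occurrence of $y$ lies between its two occurrences. In this case $y$ has two occurrences, and both lie there.
\item A floating variable is \emph{free} if it encloses no anchored variable.
\end{itemize}
The \emph{skeleton} of a word is obtained by deleting all heavy and all free variables. Plain words have no floating variables.

\begin{proposition}
\label{prop:inv}
Let $\mathbf u=\mathbf v$ hold in $(\Pw(Q),\cdot,{}^{-1})$. Then $\mathbf u$ and $\mathbf v$ have the same heavy variables, the same free variables and the same skeleton. Moreover, each occurrence in the skeleton has the same code in $\mathbf u$ as in $\mathbf v$.
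\end{proposition}

\begin{proof}
\emph{Step 1: anchored variables.} In the $x$-test, the set $\Pi$ has 1, 2, 3 or 4 elements according as $x$ has 0, 1, 2 or at least 3 occurrences. Hence the heavy variables are the same, and every other variable has equally many occurrences in both words. If $x$ has a single occurrence, $\Pi$ reveals the value of its code at every $\chi$.

Let $x$ have occurrences $\alpha<\beta$ in $\mathbf u$ and $\alpha'<\beta'$ in $\mathbf v$. By \eqref{eq:products}, $\Pi$ reveals whether the two codes agree at $\chi$ and, if they do, their common value. Thus $\delta:=\lambda_\alpha+\lambda_\beta$ equals $\lambda_{\alpha'}+\lambda_{\beta'}$, and $x$ is floating in both words or in neither. If $x$ is anchored, the zero set of $\delta$ is non-empty. The affine function $\lambda_\alpha+\lambda_{\alpha'}$ vanishes on this set, so it equals $0$ or $\delta$. The latter would give $\lambda_{\alpha'}=\lambda_\beta$, which is impossible since $n_{\alpha'}(x)=0$ and $n_\beta(x)=1$. Hence $\lambda_{\alpha'}=\lambda_\alpha$ and $\lambda_{\beta'}=\lambda_\beta$.

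\emph{Step 2: floating variables.} A floating variable $x$ encloses an anchored variable $y$ if and only if the first occurrence of $y$ is preceded by an odd number of occurrences of $x$. By Step 1, this holds in both words or in neither. In particular, the free variables are the same.

Suppose that $x$ encloses an anchored variable $y$. Choose $\psi$ at which the two codes of $y$ agree, and let $\tau$ be $-1$ raised to their common value. Let $\alpha$ be the first occurrence of $x$ in either word, let $\chi$ be arbitrary, and put $\sigma:=(-1)^{\lambda_\alpha(\chi)}$. The $(x,y)$-test gives
\[
\Pi=\{1,\sigma i\}\{1,-1,\tau j\}\{1,-\sigma i\},\quad\text{whence}\quad \Pi\cap\{\pm k\}=\{\sigma\tau k\}.
\]
So $\lambda_\alpha$ is the same for both words, and so is the second code $\lambda_\alpha+1$ of $x$.

\emph{Step 3: the order.} Codes record stars, so it remains to show that any two variables $x\ne y$ of the skeleton interleave in the same way in both words. We ignore stars and call $x,y$ \emph{separated} if all occurrences of one precede all occurrences of the other.

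For each occurrence of either variable, its code gives the parity of the number of earlier occurrences of the other. These parities tell whether $x,y$ are separated. If they are not, the parities also tell which of the patterns
\[
xyx,\quad yxy,\quad xyxy,\quad yxyx,\quad xyyx,\quad yxxy
\]
occurs. So we may assume that $x,y$ are separated in both words. Replacing each of them that is floating by an anchored variable it encloses, we may also assume that both are anchored.

Choose $\chi$ at which all codes of $x$ agree and $\psi$ at which all codes of $y$ agree. The $(x,y)$-test gives $\Pi=AB$ if $x$ comes first and $\Pi=BA$ if $y$ comes first, where
\[
\sigma i\in A\subseteq\{1,-1,\sigma i\},\qquad \tau j\in B\subseteq\{1,-1,\tau j\}
\]
and the signs $\sigma,\tau$ are the same for both words. Since $\sigma\tau k$ belongs to $AB$ but not to $BA$, the order is the same in both words.
\end{proof}

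The next lemma explains why heavy variables behave like group elements.

\begin{lemma}
\label{lem:heavy}
If a heavy variable of a word receives a value $A\subseteq Q$ with $|A|\ge2$, then the value of the word in $\Pw(Q)$ is closed under multiplication by $-1$.
\end{lemma}

\begin{proof}
The value is a union of sets $W=g_0A^{\epsilon_1}g_1A^{\epsilon_2}g_2A^{\epsilon_3}g_3$ with $g_t\in Q$ and $\epsilon_t=\pm1$. Take $g=g_0a_1^{\epsilon_1}g_1a_2^{\epsilon_2}g_2a_3^{\epsilon_3}g_3$ with $a_t\in A$. We show that $-g\in W$. This is clear if $-a_t\in A$ for some $t$.

Suppose that $a_1,a_2,a_3$ lie in a 2-element subset $\{1,d\}a$ of $A$. Replace $A$ by this subset in the expression for $W$. The result is a product of three factors $\{1,d\}$ or $\{1,d^{-1}\}$ and a group element, so it is a coset of $\langle d\rangle$. This coset contains $g$ and hence $-g$.

In the remaining case, $a_1,a_2,a_3$ are distinct modulo $\{\pm1\}$. Permuting them by $\pi$ turns $g$ into an element
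\[
g_\pi=\eta_1(a_{1\pi})\,\eta_2(a_{2\pi})\,\eta_3(a_{3\pi})\cdot a_{1\pi}a_{2\pi}a_{3\pi}\cdot g_0g_1g_2g_3
\]
of $W$, where the sign $\eta_t(a)$ depends only on $t$ and $a$. Write $g_\pi=\zeta_\pi\, a_1a_2a_3\,g_0g_1g_2g_3$ with $\zeta_\pi=\pm1$, and multiply the six signs $\zeta_\pi$. Each $\eta_t(a_s)$ appears twice and cancels. The number of anticommuting pairs among $a_1,a_2,a_3$ is 1 or 3, so reversing a product $a_{1\pi}a_{2\pi}a_{3\pi}$ changes its sign. Hence exactly three of these six products equal $-a_1a_2a_3$, and $\prod_\pi\zeta_\pi=-1$. The six signs are therefore not all equal, and $g_\pi=-g$ for some $\pi$.
\end{proof}

\begin{proposition}
\label{prop:basis}
Within involution semigroups, the identities
\begin{gather}
x_1\,y\,x_2\,z\,x_3=x^4\,x_1\,y\,x_2\,z\,x_3,\label{eq:b1}\\
x^4y=yx^4,\qquad x^6y=yx^6,\label{eq:b2}\\
x^4x^*=x^3,\qquad xx^*=x^*x,\qquad xx^*y=yxx^*\label{eq:b3}
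\end{gather}
form a basis for $(\Pw(Q),\cdot,{}^{-1})$. In \eqref{eq:b1}, each of $x_1,x_2,x_3$ stands for $x$ or $x^*$, and either or both of $y,z$ may be omitted. The plain identities in this list form a basis for $(\Pw(Q),\cdot)$.
\end{proposition}

\begin{proof}
We first check that the identities hold. For $A\subseteq Q$, the set $AA^{-1}$ is closed under inversion, hence under conjugation, so it commutes with every subset. As $a^{-1}b$ is conjugate to $ba^{-1}$, we have $A^{-1}A\subseteq AA^{-1}$, and equality follows by symmetry. This proves the last two identities.

In all other identities, $x$ is heavy on both sides. They clearly hold if the value of $x$ is empty or a singleton. Otherwise, by Lemma~\ref{lem:heavy}, it suffices to compare the images of the two sides in $\Pw(Q/\{\pm1\})$. This semigroup is commutative and its involution is trivial. It satisfies $x^2=x^4$, since the square of a non-empty subset of the Klein four-group is a subgroup. So the images coincide.

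Conversely, let $\mathbf u=\mathbf v$ hold in $\Pw(Q)$. We compute in the free involution semigroup of the variety defined by \eqref{eq:b1}--\eqref{eq:b3}, with an identity element adjoined, and denote this monoid by $F$. By \eqref{eq:b1} and \eqref{eq:b2}, fourth powers in $F$ are central idempotents. Let $H$ be the common set of heavy variables of $\mathbf u$ and $\mathbf v$, and put $e:=\prod_{h\in H}h^4$. By \eqref{eq:b1}, we have $\mathbf u=e\mathbf u$ and $\mathbf v=e\mathbf v$ in $F$.

The elements $eh$ with $h\in H$ generate a group $K$ with identity element $e$; it contains $eh^*=eh^3$. For $g\in K$, the idempotent $g^4$ equals $e$, so $g^2=g^6$ is central in $F$. The squares of $K$ thus generate a subgroup that is central in $F$ and has an elementary abelian quotient. This gives the first of two facts about $K$.
\begin{itemize}
\item[(a)] If $\mathbf a,\mathbf b$ are words over $H$ in which each variable has numbers of occurrences of equal parity, then $e\mathbf a=c\,e\mathbf b$ for some $c\in K$ that is central in $F$.
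\item[(b)] The group $K$ satisfies all identities of $Q$.
\end{itemize}
For (b), note that in a group of exponent dividing 4 with central squares, commutators are central and $[a,b]^2=[a^2,b]=1$. In such groups, and so in both $K$ and $Q$, any group word reduces to the form $\prod_s x_s^{m_s}\prod_{s<t}[x_s,x_t]^{m_{st}}$ with $0\le m_s\le3$ and $0\le m_{st}\le1$. Substitute $i$ for one variable, or $i,j$ for two variables, and 1 for the rest. This shows that the word is a law of $Q$ only if all the exponents vanish.

Next we extract the free variables. If $\mathbf u$ has any, choose a free variable $x$ whose occurrences are closest together, and let $\mathbf a$ be the factor between them. A light variable occurring in $\mathbf a$ would be free and would have closer occurrences. So $\mathbf a$ is a word over $H$ in which every variable occurs an even number of times, and $e\mathbf a$ is central by (a). By \eqref{eq:b3}, we get $e\mathbf u=xx^*\cdot e\mathbf u'$, where $\mathbf u'$ is $\mathbf u$ with $x$ deleted. Since $\mathbf a$ contains no light variable, this deletion does not change which of the other variables are anchored, floating or free.

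Repeat this, and treat $\mathbf v$ in the same way. By Proposition~\ref{prop:inv}, we obtain in $F$
\[
\mathbf u=d\,e\,\mathbf u_0\ell_1\mathbf u_1\cdots\ell_r\mathbf u_r,\qquad
\mathbf v=d\,e\,\mathbf v_0\ell_1\mathbf v_1\cdots\ell_r\mathbf v_r .
\]
Here $d$ is the product of the central elements $xx^*$ over all free variables $x$, the symbols $\ell_1,\dots,\ell_r$ spell the common skeleton, and $\mathbf u_t,\mathbf v_t$ are possibly empty words over $H$.

Substituting $\{1\}$ for all light variables shows that $\mathbf u_0\cdots\mathbf u_r=\mathbf v_0\cdots\mathbf v_r$ holds in $Q$. Hence the total numbers of occurrences of each $h\in H$ in $\mathbf u$ and $\mathbf v$ have equal parity. By the equality of codes, the same is true of the numbers of occurrences before each $\ell_t$. So (a) applies to each pair $\mathbf u_t,\mathbf v_t$ and gives $e\mathbf u_t=c_t\,e\mathbf v_t$ with $c_t\in K$ central in $F$. For $c:=c_0\cdots c_r$, we have in $F$
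\[
\mathbf u=c\,\mathbf v\quad\text{and}\quad e\mathbf u_0\cdots\mathbf u_r=c\,e\mathbf v_0\cdots\mathbf v_r .
\]
By (b), the second equality forces $c=e$. Therefore $\mathbf u=\mathbf v$ in $F$.

If $\mathbf u$ and $\mathbf v$ are plain, there are no free variables. The same argument then works in the relatively free semigroup defined by the plain identities among \eqref{eq:b1} and \eqref{eq:b2}.
\end{proof}

\section{The remaining Dedekind groups}
\label{sec:QC}

In this section, $G=Q\times C$, where $C$ is a non-trivial finite abelian group. We regard $Q$ and $C$ as subgroups of $G$. Every identity of $\Pw(G)$ holds in $\Pw(Q)$, so Proposition~\ref{prop:inv} applies to it. For $n\ge2$, put
\[
\mathbf p_n:=y_1\cdots y_n\,x\,y_n\cdots y_1\,x^2,\qquad
\mathbf q_n:=x^2\,y_1\cdots y_n\,x\,y_n\cdots y_1 .
\]
The use of words with a mirrored factor, and the method of showing that identities in few variables cannot alter them, go back to Perkins \cite{Perkins}; see also \cite{OSapir}.

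\begin{lemma}
\label{lem:identity}
The semigroup $(\Pw(G),\cdot)$ satisfies $\mathbf p_n=\mathbf q_n$.
\end{lemma}

\begin{proof}
Commutators in $G$ take values in $\{\pm1\}$ and are multiplicative in each argument. Substitute $A$ for $x$ and $B_t$ for $y_t$. An element of the value of $\mathbf p_n$ has the form $g=ha_1h'a_2a_3$, where $h=b_1\cdots b_n$ and $h'=b_n'\cdots b_1'$, with $a_s\in A$ and $b_t,b_t'\in B_t$.

Consider all products obtained from $a_2a_3ha_1h'$ by permuting $a_1,a_2,a_3$ and exchanging $b_t$ with $b_t'$ for some indices $t$. They lie in the value of $\mathbf q_n$, and each equals $g$ or $-g$. If they are not all equal, one of them is $g$.

Suppose they are all equal. Exchanging the first two factors shows that $a_1,a_2,a_3$ commute pairwise. In a product with $a_s$ in the middle position, exchanging $b_t$ with $b_t'$ multiplies the product by
\[
[b_t,b_t']\cdot[\,b_tb_t',\ b_{t+1}\cdots b_n\,a_s\,b_n'\cdots b_{t+1}'\,].
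\]
This sign is 1 for every $s$, so $[b_tb_t',a_s]$ does not depend on $s$. Hence $a_2a_3$ commutes with every $b_tb_t'$ and with $a_1$, and therefore with $ha_1h'$. Thus $g=a_2a_3ha_1h'$.

We have shown that the value of $\mathbf p_n$ is always contained in that of $\mathbf q_n$. The two words are mirror images of each other, so applying this to $A^{-1},B_1^{-1},\dots,B_n^{-1}$ and inverting gives the opposite inclusion.
\end{proof}

The next lemma is where we need $C$ to be non-trivial.

\begin{lemma}
\label{lem:three}
Let $\mathbf s=\mathbf t$ hold in $(\Pw(G),\cdot,{}^{-1})$, where $\mathbf s$ is a plain word with exactly three occurrences of $x$. Then $x$ has exactly three occurrences in $\mathbf t$, none of them starred. Moreover, for each variable $y\ne x$, the number of occurrences of $y$ between the first and the last occurrence of $x$ has the same parity in $\mathbf s$ as in $\mathbf t$.
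\end{lemma}

\begin{proof}
Perform the $x$-test with $C\cup\{i\}$ in place of $\{1,i\}$. Since $C$ is central and closed under inversion, we again get $\Pi(\mathbf s)=\Pi(\mathbf t)$, where $\Pi$ is now the product of the sets $C\cup\{(-1)^{\lambda_\alpha(\chi)}i\}$ over all occurrences $\alpha$ of $x$.

Fix $c\in C\setminus\{1\}$. If there are four or more factors, $\Pi$ contains $c\langle i\rangle$, and hence both $ic$ and $-ic$. If there are three factors, with codes $\lambda_1,\lambda_2,\lambda_3$, then $\pm ic$ can arise only by choosing $\pm i$ in exactly one of them. So in this case
\begin{equation}
\label{eq:ic}
\Pi\cap\{\pm ic\}=\{(-1)^{\lambda_t(\chi)}ic\mid t=1,2,3\}.
\end{equation}
For $\chi=0$, we get $\Pi(\mathbf s)\cap\{\pm ic\}=\{ic\}$. As $x$ is heavy in $\mathbf t$ by Proposition~\ref{prop:inv}, it follows that $x$ has exactly three occurrences in $\mathbf t$ and that none is starred.

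Let $\lambda_1,\lambda_2,\lambda_3$ and $\mu_1,\mu_2,\mu_3$ be the codes of the occurrences of $x$ in $\mathbf s$ and $\mathbf t$, from left to right. They are linear forms. By \eqref{eq:ic}, the pairs $\{\lambda_1+\lambda_2,\lambda_1+\lambda_3\}$ and $\{\mu_1+\mu_2,\mu_1+\mu_3\}$ have the same common zeros, so they span the same space. In each pair, the coefficient of $\chi(x)$ is 1 in the first form and 0 in the second. The forms in this space that do not involve $\chi(x)$ thus make up the set $\{0,\lambda_1+\lambda_3\}=\{0,\mu_1+\mu_3\}$. Hence $\lambda_1+\lambda_3=\mu_1+\mu_3$, which is the claim about parities.
\end{proof}

\begin{proposition}
\label{prop:QC}
Both $(\Pw(G),\cdot,{}^{-1})$ and $(\Pw(G),\cdot)$ are nonfinitely based.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:identity}, it suffices to show that the plain identity $\mathbf p_n=\mathbf q_n$ does not follow from the identities of $(\Pw(G),\cdot,{}^{-1})$ in fewer than $n$ variables. Let $\mathbf s=\mathbf t$ be such an identity and let $\mathbf p_n=\mathbf a\,\theta(\mathbf s)\,\mathbf b$. We prove that $\mathbf s$ and $\mathbf t$ are the same word, so that no step \eqref{eq:step} changes $\mathbf p_n$.

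Since $\mathbf p_n$ is plain, no variable occurs in $\mathbf s$ both with and without a star. Replacing some variables by their starred versions in the identity and adjusting $\theta$, we may assume that $\mathbf s$ is plain. If $\mathbf s$ has no heavy variable, Proposition~\ref{prop:inv} shows that both $\mathbf s$ and $\mathbf t$ coincide with their common skeleton.

Suppose that $\mathbf s$ has a heavy variable. No factor of length 2 occurs twice in $\mathbf p_n$, so $\theta$ sends every repeated variable of $\mathbf s$ to a word of length 1. A heavy variable is therefore sent to $x$ and accounts for all three occurrences of $x$. So it is unique, and we call it $x$ as well. Then
\[
\mathbf s=\mathbf s_0\,x\,\mathbf s_1\,x^2\quad\text{with}\quad\theta(\mathbf s_1)=y_n\cdots y_1 .
\]
No variable repeats within $\mathbf s_1$, and $\mathbf s_1$ involves fewer than $n$ variables. Hence some variable $z$ of $\mathbf s_1$ is sent to a word of length at least 2, and $z$ occurs in $\mathbf s$ only once.

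By Proposition~\ref{prop:inv} and Lemma~\ref{lem:three},
\[
\mathbf t=\mathbf t_0\,x\,\mathbf t_1\,x\,\mathbf t_2\,x\,\mathbf t_3\quad\text{with}\quad \mathbf t_0\mathbf t_1\mathbf t_2\mathbf t_3=\mathbf s_0\mathbf s_1 .
\]
By the equality of codes, the occurrences coming from $\mathbf s_0$ lie in $\mathbf t_0$ or $\mathbf t_2$, and those coming from $\mathbf s_1$ lie in $\mathbf t_1$ or $\mathbf t_3$. By Lemma~\ref{lem:three}, every variable of $\mathbf s_1$ occurs in $\mathbf t_1\mathbf t_2$. In particular, the only occurrence of $z$ lies in $\mathbf t_1$. The occurrences coming from $\mathbf s_0$ precede it, so they all lie in $\mathbf t_0$. Thus $\mathbf t_0=\mathbf s_0$, the word $\mathbf t_2$ is empty, and $\mathbf t_1\mathbf t_3=\mathbf s_1$. Every variable of $\mathbf s_1$ occurs in $\mathbf t_1$ and none repeats in $\mathbf s_1$, so $\mathbf t_3$ is empty too. Hence $\mathbf t$ coincides with $\mathbf s$.
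\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (iii) fails. If $G$ is not Dedekind, then (i) and (ii) fail by Corollary~\ref{cor:nonded}. If $G$ is Dedekind, then $G\cong Q\times C$ with $C$ abelian and non-trivial, and (i) and (ii) fail by Proposition~\ref{prop:QC}.

If $G\cong Q$, then (i) and (ii) hold by Proposition~\ref{prop:basis}.

Finally, let $G$ be abelian and let $\mathbf u=\mathbf v$ hold in $\Pw(G)$, in either signature. Substituting $\varnothing$ for one variable and $\{1\}$ for the rest shows that the two sides involve the same variables. Deleting all variables but one, that is, substituting $\{1\}$ for them, yields valid one-variable identities. Together with the commutative law, these imply $\mathbf u=\mathbf v$. By Birkhoff's theorem \cite[Chapter V, Section 4]{BS}, the one-variable identities of a finite algebra of finite type follow from finitely many of its identities. So (i) and (ii) hold.
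\end{proof}

\begin{remark}
A finite algebra is \emph{inherently nonfinitely based} if it lies in no finitely based locally finite variety. The Brandt monoid has this property as a semigroup \cite{Sapir} and as a semiring \cite{RYZ}. By a theorem of Dolinka recalled in \cite[Section 5]{GV}, the involution semigroup $(\Pw(G),\cdot,{}^{-1})$ never has it when $G$ is finite. So in Theorem~\ref{thm:brandt} one cannot replace the finite involution semigroup by an arbitrary locally finite variety. This is why Lemma~\ref{lem:chain} uses a quantitative consequence of being generated by a finite algebra.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} and \cite{SG} together answer the finite basis question for $\Pw(G)$, with $G$ finite, in the signatures $\{\cdot\}$, $\{\cdot,{}^{-1}\}$ and $\{\cup,\cdot\}$. In the signature $\{\cup,\cdot,{}^{-1}\}$, Corollary~\ref{cor:nonded} covers all non-Dedekind groups. We have not treated Dedekind groups in this last signature.
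\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} S. Burris, H. P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{CFS} D. Conlon, J. Fox, B. Sudakov, Tower-type bounds for unavoidable patterns in words, Trans. Amer. Math. Soc. 372 (2019), 6213--6229.

\bibitem{DGV} I. Dolinka, S. V. Gusev, M. V. Volkov, Semiring and involution identities of powers of inverse semigroups, arXiv:2309.11432.

\bibitem{GRSY} Z. Gao, M. Ren, X. Shao, M. Yue, The finite basis problem for the power semirings of finite groups, arXiv:2608.15793.

\bibitem{GV} S. V. Gusev, M. V. Volkov, Semiring and involution identities of power groups, J. Aust. Math. Soc. 115 (2023); arXiv:2206.08761.

\bibitem{Hall} M. Hall, Jr., \emph{The Theory of Groups}, Macmillan, 1959.

\bibitem{Kad03} J. Ka\v{d}ourek, On bases of identities of finite inverse semigroups with solvable subgroups, Semigroup Forum 67 (2003), 317--343.

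\bibitem{Kl77} E. I. Kleiman, On basis of identities of Brandt semigroups, Semigroup Forum 13 (1977), 209--218.

\bibitem{Kl79} E. I. Kleiman, Bases of identities of varieties of inverse semigroups, Siberian Math. J. 20 (1979), 530--543.

\bibitem{OP} S. Oates, M. B. Powell, Identical relations in finite groups, J. Algebra 1 (1964), 11--39.

\bibitem{Perkins} P. Perkins, Bases for equational theories of semigroups, J. Algebra 11 (1969), 298--314.

\bibitem{Petrich} M. Petrich, \emph{Inverse Semigroups}, Wiley, 1984.

\bibitem{RYZ} M. Ren, M. Yue, Y. Zhou, The six-element additively idempotent semiring $B_2^1$ is inherently nonfinitely based, arXiv:2610.12491.

\bibitem{Sapir} M. V. Sapir, Problems of Burnside type and the finite basis property in varieties of semigroups, Math. USSR-Izv. 30 (1988), 295--314.

\bibitem{OSapir} O. Sapir, Non-finitely based monoids, arXiv:1402.5409.

\bibitem{SG} X. Shao, Z. Gao, Nonfinitely based intervals of power semiring varieties, arXiv:2609.26019.

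\bibitem{WYW} L. Wang, Q. Yin, A. Wang, The strong nonfinite basis property of $S_7$, arXiv:2610.13980.

\bibitem{YS} M. Yue, X. Shao, Strong nonfinite basability of the three-element flat semiring $S_7$, arXiv:2610.14068.

\end{thebibliography}

\end{document}
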